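\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{ex}[dfn]{Example}
\newtheorem{exs}[dfn]{Examples}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\Rem}{\noindent {\sc Remark. }}
\newcommand{\Proof}{\noindent {\sc Proof. }}
\newcommand{\eop}{$\square$\par\vspace{3mm}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar{\partial}}

\title{\bf On semicompleteness of infinitesimal actions of $\CC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a semicomplete weighted homogeneous vector field of positive
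degree on $\CC^{n}$ has a non-zero self-similar solution, or else a nilpotent
zero other than the origin. It follows, in every dimension, that a semicomplete
singularity which is reduced by one weighted blow-up has a convergent separatrix
and a non-zero second jet. This proves a conjecture of Ghys for this class of
singularities.
\end{abstract}

\section*{Introduction}

An infinitesimal action of a Lie algebra on a manifold can be integrated in two
senses. The weaker one asks for a Lie groupoid. Such a groupoid always exists, by
a theorem of Dazord \cite{D}, which Moerdijk and Mr\v{c}un \cite{MM} extended to
many actions of Lie algebroids. Crainic and Fernandes \cite{CF} later found the
exact obstruction for an arbitrary Lie algebroid. The stronger sense, studied by
Palais \cite{Pa}, asks for a group action on a larger manifold. Here the local
obstructions are not understood even for the Lie algebra $\CC$, that is, for a
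single holomorphic vector field. The vector fields which can be integrated in
this sense are called semicomplete \cite{R}. They include the germs of all
holomorphic vector fields on compact complex manifolds.

The central problem about them is a conjecture of Ghys: a semicomplete vector
field has a non-zero second jet at each isolated zero. The conjecture holds
whenever there is a separatrix, i.e. an invariant analytic curve through the
zero. Rebelo \cite{R} proved it in dimension two, where separatrices always exist
\cite{CS}. In dimension three they need not exist \cite{GL}, and Rebelo and Reis
\cite{RR} proved the conjecture on compact threefolds which carry a second vector
field. We refer to \cite{RR2,Re} for surveys.

In arbitrary dimension, the classical way to find a separatrix starts from a
self-similar solution of the principal part of the vector field, a {\em balance}
in the language of the Kowalevski--Painlev\'{e} test. Balances exist if the
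principal part has an isolated zero. Guillot \cite{G1,G2} obtained relations
between their exponents in that case, and used them to study semicompleteness.
If the principal part has other zeros, there may be no balance at all, and the
test gives no information. The semicomplete homogeneous vector fields with such
zeros were studied in \cite{RR1}, under restrictions on the singularities of the
foliation induced on projective space.

In this paper we show that semicompleteness itself forces a balance to exist, as
soon as each zero other than the origin has {\em one} non-zero eigenvalue. We
call such homogeneous vector fields elementary. Their zero sets may have large
dimension and arbitrary singularities, and nothing is assumed about the remaining
eigenvalues, resonances, or the convergence of centre manifolds.

Section 1 contains definitions and examples. In Section 2 we estimate a residue
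integral, in order to find points which move very slowly, up to a given finite
order, in self-similar variables. The use of small higher derivatives to single
out slow motions goes back to Kreiss \cite{K}. In Section 3 we show that there
are true solutions near these points which stay almost constant on very large
discs. Semicompleteness plays no role in these two sections.

The main results are proved in Section 4. An elementary semicomplete vector field
has a balance, and satisfies the Euler--Jacobi relation if it has only finitely
many (Theorem \ref{main}). A semicomplete germ with an elementary principal part
has a separatrix and a non-zero second jet (Theorem \ref{germ}). A semicomplete
polynomial vector field with an elementary part of top degree has a solution with
a pole (Theorem \ref{poly}). We do not settle Ghys's conjecture in general: our
method does not reach the germs whose principal parts have nilpotent zeros away
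from the origin for all choices of coordinates and weights.

\section{Infinitesimal actions of $\CC$}

\subsection{Semicomplete vector fields}

Throughout, vector fields are holomorphic. Let $X$ be a vector field on a complex
manifold $N$. An {\em $X$-path} is a pair of $C^{1}$ maps $t:[0,1]\to\CC$ and
$x:[0,1]\to N$ with $\dot{x}=\dot{t}\,X(x)$. In other words, it is a path in a
leaf of the foliation of $\CC\times N$ spanned by $\partial_{t}+X$.

\begin{dfn}
The vector field $X$ is semicomplete if every $X$-path with $t(1)=t(0)$
satisfies $x(1)=x(0)$.
\end{dfn}

\Rem
This is the univalence of Palais. It holds exactly when $X$ is the restriction to
an open subset of the generator of a $\CC$-action on a possibly non-Hausdorff
manifold \cite{Pa}. The $X$-paths, up to leafwise homotopy and translation in
$t$, are the arrows of the groupoid which integrates the algebroid
$\CC\ltimes N$ in \cite{MM}. The elapsed time $t(1)-t(0)$ is a morphism from this
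groupoid to $\CC$, and $X$ is semicomplete when the kernel of this morphism
consists of isotropy arrows.

\begin{exs} \rm \label{exsc}
(i) A complete vector field is semicomplete.

(ii) Constant multiples of a semicomplete vector field, and its restrictions to
open subsets, are semicomplete.

(iii) For $m\geq 3$ the vector field $x^{m}\partial_{x}$ is not semicomplete on
any neighbourhood of $0\in\CC$. Indeed, $t=x^{1-m}/(1-m)$ returns to its initial
value when $x$ turns through the angle $2\pi/(m-1)$.

(iv) Let $X_{k}$ be semicomplete vector fields on open sets which exhaust $N$,
and suppose that $X_{k}\to X$ locally uniformly. Then $X$ is semicomplete
\cite{GR}, because every $X$-path is a limit of $X_{k}$-paths with the same
component $t$.
\end{exs}

\subsection{Homogeneous vector fields} \label{sec:hom}

Fix positive integers $w_{1},\ldots,w_{n}$, the {\em weights}, and put
$$ h_{\lambda}(x)=(\lambda^{w_{1}}x_{1},\ldots,\lambda^{w_{n}}x_{n})\;,\qquad
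   E=\sum_{i}w_{i}x_{i}\partial_{x_{i}}\;. $$
We regard vector fields on $\CC^{n}$ both as derivations and as maps to
$\CC^{n}$. A polynomial vector field $X$ is {\em homogeneous of degree $d$} if
$$ X(h_{\lambda}x)=\lambda^{d}\,h_{\lambda}X(x)\;. $$
For the {\em standard} weights $w_{i}=1$, this means that the components of $X$
are forms of degree $d+1$.

A non-zero germ at the origin has an expansion $X=X_{d}+X_{d+1}+\cdots$ in
homogeneous terms, with $X_{d}\neq 0$. We call $X_{d}$ its {\em principal part}.
The vector fields
\begin{equation} \label{resc}
X^{\sigma}=\sigma^{-d}\,h_{\sigma}^{-1}\circ X\circ h_{\sigma}
          =X_{d}+\sigma X_{d+1}+\cdots
\end{equation}
converge to $X_{d}$ as $\sigma\to 0$. So if $X$ is semicomplete near the origin,
then $X_{d}$ is semicomplete on $\CC^{n}$, by Examples \ref{exsc} (ii) and (iv).

\begin{dfn}
Let $X$ be homogeneous of degree $d\geq 1$. A balance of $X$ is a point
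$v\neq 0$ with $E(v)+X(v)=0$. We say that $X$ is elementary if the Jacobian
matrix $DX(p)$ has a non-zero eigenvalue at every zero $p\neq 0$ of $X$.
\end{dfn}

\Rem
The word ``elementary'' will always include homogeneity of positive degree. To
see its meaning, take the standard weights, lift a germ $X$ to the blow-up of the
origin, and divide the lift by the $d$-th power of a local equation of the
exceptional divisor. The zeros of the result on the divisor are the directions of
the balances and of the zeros of $X_{d}$. All of them have a non-nilpotent linear
part exactly when $X_{d}$ is elementary. Accordingly, we say that a germ is
{\em reduced by one weighted blow-up} if its principal part is elementary for
some coordinates and weights.

\begin{exs} \rm \label{exhom}
(i) The Darboux--Halphen system
$$ \dot{x}_{i}=x_{j}x_{k}-x_{i}(x_{j}+x_{k})\;,\qquad \{i,j,k\}=\{1,2,3\}\;, $$
is semicomplete, although its general solution has a natural boundary (see
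\cite{G3}). It vanishes on the three axes and is elementary. Its only balance is
$(1,1,1)$.

(ii) For $m\geq 2$, the vector field $x^{m-1}y\,\partial_{y}$ on $\CC^{2}$ is
complete and has no balance. Its zeros on the line $x=0$ are nilpotent.

(iii) Let $m\geq 2$ and $P=(z^{m}-y^{m})/(z-y)$, and consider
$$ X=-xP\,\partial_{x}+x^{m-1}z\,\partial_{y}+(x^{m-1}z+y^{m})\,\partial_{z} $$
with the standard weights. Its zeros form the $x$-axis and the $z$-axis. The
matrix $DX$ has the eigenvalue $1$ at $(1,0,0)$ and $-1$ at $(0,0,1)$, so $X$ is
elementary. It has no balance. Otherwise, after rescaling, we would have $X(v)=v$
for some $v=(x,y,z)\neq 0$. Then $y=x^{m-1}z$ and $z-y=y^{m}$, so $x\neq 0$ and
$P=-1$. Hence $z^{m}-y^{m}=(z-y)P=-y^{m}$. This gives $z=y=0$, which contradicts
$P=-1$. Products of copies of $X$ are elementary vector fields without balances
whose zero sets have arbitrarily large dimension.
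\end{exs}

To a homogeneous vector field $X$ of degree $d\geq 1$ we associate the family
$$ V_{c}=E+cX\;,\qquad c>0\;, $$
which describes $X$ in self-similar variables.

\begin{lem} \label{per}
Suppose that $X$ is semicomplete, and let $y(s)$ be a holomorphic solution of
$y'=V_{c}(y)$ on a convex open set $U\subset\CC$. Then $h_{e^{-s}}\,y(s)$ takes
equal values at any two points of $U$ which differ by an integer multiple of
$2\pi i/d$. In particular, $y(s+2\pi i)=y(s)$ whenever both sides are defined.
\end{lem}
\Proof
Put $x(s)=h_{e^{-s}}\,y(s)$ and $t(s)=ce^{ds}/d$. By homogeneity,
$x'=c\,h_{e^{-s}}X(y)=t'X(x)$. So the restriction of $(t,x)$ to a segment in $U$
is an $X$-path, and it remains to note that $t$ has period $2\pi i/d$.
\eop

\section{Residues and slow points}

\subsection{The total residue}

Let $V=\sum V^{(i)}\partial_{x_{i}}$ be a vector field with an isolated zero $p$.
We write $\Res_{p}(V)$ for the Grothendieck residue at $p$ of
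$dx_{1}\wedge\cdots\wedge dx_{n}/(V^{(1)}\cdots V^{(n)})$. It is invariant under
linear changes of coordinates, and it equals $1/\det DV(p)$ if $DV(p)$ is
invertible. We shall use the following classical formula.

\begin{lem} \label{leray}
Let $V$ be a vector field on $\CC^{n}$ with finitely many zeros, all in the ball
$|x|<r$. Let $\omega$ be a smooth $(1,0)$-form near the sphere $|x|=r$ with
$\omega(V)=1$. Then
$$ \int_{|x|=r}\omega\wedge(\dbar\omega)^{n-1}=(2\pi i)^{n}\sum_{p}\Res_{p}(V)\;. $$
\end{lem}
\Proof
For $\omega=\sum\overline{V^{(i)}}dx_{i}/|V|^{2}$ this is the
Bochner--Martinelli expression of the residue \cite[Chapter 5]{GH}. If
$\omega=\sum b_{i}\,dx_{i}$, the integrand is a constant multiple of
$$ \sum_{i}(-1)^{i-1}b_{i}\,db_{1}\wedge\cdots\widehat{db_{i}}\cdots\wedge db_{n}
   \wedge dx_{1}\wedge\cdots\wedge dx_{n}\;. $$
This form is closed, even if the $b_{i}$ depend on a real parameter, since
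$\sum V^{(i)}db_{i}$ vanishes modulo $dx_{1},\ldots,dx_{n}$. Linear interpolation
and Stokes' theorem now show that the integral does not depend on $\omega$.
\eop

Let $X$ be homogeneous of degree $d\geq 1$, with finitely many balances. The
matrix $DX(0)$ is strictly triangular when the coordinates are ordered by weight,
so $D(E+X)(0)$ has determinant $w_{1}\cdots w_{n}$. We define the {\em total
residue} of $X$ as the sum of the residues of $E+X$,
$$ \varrho(X)=\frac{1}{w_{1}\cdots w_{n}}
   +\sum_{v\ \mathrm{balance}}\Res_{v}(E+X)\;. $$
If $\lambda^{d}=c$, the map $h_{\lambda}$ carries $V_{c}$ to $E+X$. Hence the
residues of $V_{c}$ also add up to $\varrho(X)$, and all the zeros of $V_{c}$
tend to the origin as $c\to\infty$.

\subsection{Existence of slow points}

Let $A=\{x\in\CC^{n}\,|\,1\leq|x|\leq 2\}$. For a vector field $V$, we denote by
$V^{j}x$ the $\CC^{n}$-valued function obtained by applying $V$ to the
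coordinates $j$ times. Its value at a point is the $j$-th derivative of the
solution through that point. The letter $C$ stands for positive constants which
do not depend on $c$.

\begin{prop} \label{slowpt}
Let $X$ be elementary, with finitely many balances and $\varrho(X)\neq 0$. Let
$J\geq 1$. For every sufficiently large $c$ there is a point of $A$ at which
$$ |V_{c}^{j}x|\leq R^{-j}\;,\qquad j=1,\ldots,J\;, $$
where $R=c^{1/(n+1)}$.
\end{prop}
\Proof
Write $V=V_{c}$ and $g_{j}=R^{j}V^{j}x$, and consider the polynomial maps
$$ f=(g_{0},\ldots,g_{J-1})\;,\qquad g=(g_{1},\ldots,g_{J}) $$
from $\CC^{n}$ to $\CC^{nJ}$. They satisfy $R\,df(V)=g$. Suppose that $|g|>1$
everywhere on $A$. We shall show that this is impossible for large $c$.

Near $A$ we define a $(1,0)$-form with $\omega(V)=1$ by
$$ \omega=R\,\frac{\langle df,g\rangle}{|g|^{2}}\;. $$
For large $c$, Lemma \ref{leray} applies to each sphere $|x|=r$ with
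$1\leq r\leq 2$. Integrating over $r$, we get
\begin{equation} \label{total}
\Big|\int_{A}\dbar|x|\wedge\omega\wedge(\dbar\omega)^{n-1}\Big|
=(2\pi)^{n}|\varrho(X)|\;.
\end{equation}

To estimate the integrand, consider at each point of $A$ the positive definite
Hermitian forms
$$ H(\xi)=\frac{|df(\xi)|^{2}}{|g|^{2}}\;,\qquad
   K(\xi)=|\xi|^{2}+\frac{|dg(\xi)|^{2}}{|g|^{2}}\;. $$
Since $g_{0}=x$ and $|g|>1$, we have $H\leq K$. For vectors $\xi,\eta$ of type
$(1,0)$,
$$ |\omega(\xi)|\leq R\,H(\xi)^{1/2}\;,\qquad
   |\dbar\omega(\bar{\eta},\xi)|\leq 2R\,H(\xi)^{1/2}K(\eta)^{1/2}\;, $$
and $\dbar|x|$ is bounded on $\bar{\eta}$ by $K(\eta)^{1/2}$. Evaluate the
integrand of (\ref{total}) on an $H$-orthonormal basis followed by the conjugate
of a $K$-orthonormal basis. The result is at most $CR^{n}$. So the density of the
integrand with respect to Lebesgue measure is at most
\begin{equation} \label{dens}
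C R^{n}(\det H\,\det K)^{1/2}\;.
\end{equation}

Next we claim that, for large $c$, there is at each point of $A$ a vector
$\xi\neq 0$ with
\begin{equation} \label{gain}
H(\xi)\leq Cc^{-2}K(\xi)\;.
\end{equation}
By compactness it suffices to prove this on a neighbourhood, independent of $c$,
of a given point $p\in A$. If $X(p)\neq 0$, take $\xi=V$. Then
$H(\xi)=R^{-2}\leq 1$, while $K(\xi)\geq|V|^{2}\geq c^{2}/C$ near $p$. If
$X(p)=0$, take for $\xi$ a unit eigenvector of $DX(p)$ with an eigenvalue
$\lambda\neq 0$. The polynomial maps $c^{-j}V^{j}x$ converge to $X^{j}x$ as
$c\to\infty$, and the differential of $X^{j}x$ at $p$ is $DX(p)^{j}$. Therefore,
near $p$ and for large $c$,
$$ |df(\xi)|\leq C(Rc)^{J-1}\;,\qquad
   |dg_{J}(\xi)|\geq\tfrac{1}{2}|\lambda|^{J}(Rc)^{J}\;. $$
This proves (\ref{gain}). Thus all the eigenvalues of $H$ relative to $K$ are at
most $1$, and the smallest is at most $Cc^{-2}$. It follows that
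$\det H\leq Cc^{-2}\det K$. Now (\ref{total}) and (\ref{dens}) give
\begin{equation} \label{almost}
|\varrho(X)|\leq C R^{n}c^{-1}\int_{A}\det K=\frac{C}{R}\int_{A}\det K\;.
\end{equation}

It remains to bound the last integral. For $0<\theta<1$, the function
$$ u=|x|^{2}+(1+|g|^{2})^{\theta} $$
is smooth and plurisubharmonic on $\CC^{n}$. By the Cauchy--Schwarz inequality,
its Levi form is at least
$|\xi|^{2}+\theta^{2}(1+|g|^{2})^{\theta-1}|dg(\xi)|^{2}$, and on $A$ this is at
least $\frac{1}{2}\theta^{2}K(\xi)$. The Chern--Levine--Nirenberg inequality
\cite{CLN} states that
$$ \int_{A}(i\partial\dbar u)^{n}\leq C_{n}\sup_{|x|\leq 3}|u|^{n} $$
for every smooth plurisubharmonic function $u$, where $C_{n}$ depends only on
$n$. Since $|g|\leq Cc^{2J}$ on the ball $|x|\leq 3$, we obtain
$\int_{A}\det K\leq Cc^{4Jn\theta}$. Choose $\theta$ so that
$4Jn\theta<1/(n+1)$. Then the right-hand side of (\ref{almost}) tends to zero as
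$c\to\infty$, contrary to $\varrho(X)\neq 0$.
\eop

\Rem
The inequality (\ref{gain}) is the only step in this paper which uses that $X$ is
elementary.

\section{Slow solutions}

\subsection{Linear equations with a small parameter}

The solution through a point given by Proposition \ref{slowpt} may leave $A$
almost at once, since $DV_{c}$ can have eigenvalues of size $c$. To correct it,
we need a right inverse of the linearized equation with a bound whose exponent is
known in advance.

Let $B(z,\sigma)$ be an $n\times n$ matrix, holomorphic for $|z|<1$ and small
$|\sigma|$, and let $k\geq 1$ be an integer. Consider the operator
$$ L=\sigma^{k}\frac{d}{dz}-B(z,\sigma)\;. $$
We use the formal reduction theorem of Turrittin \cite{T} (see also
\cite[Chapter II]{W}). It states that on a suitable disc $D$ in $|z|<1$, and for a
suitable root $\tau=\sigma^{1/p}$, the equation $LY=0$ has a formal matrix
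solution $\hat{Y}e^{Q}$. Here $\hat{Y}$ is a formal power series in $\tau$ whose
determinant is not the zero series, $Q$ is a diagonal matrix which is polynomial
in $1/\tau$, and the coefficients of both are holomorphic on $D$.

For a closed disc $D$, let $\cB(D)$ be the Banach space of continuous maps
$D\to\CC^{n}$ which are holomorphic in the interior, with the supremum norm.

\begin{lem} \label{inverse}
There are a closed disc $D$ in $|z|<1$ and a constant $C$ with the following
property. For every sufficiently small $\sigma>0$ there is a linear operator $S$
on $\cB(D)$ such that $LS\phi=\phi$ for all $\phi$, and
$\|S\|\leq C\sigma^{-kn}$.
\end{lem}
\Proof
Take $D$, $\tau$, $\hat{Y}$ and $Q$ as above, and let $\cM$ be the field of
meromorphic functions on $D$. Since $\cM[[\tau]]$ is a discrete valuation ring,
row operations give a factorization $\hat{Y}=TU$, where $T$ is invertible over
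$\cM[[\tau]]$ and $U$ is upper triangular. The equation for $\hat{Y}e^{Q}$
becomes
$$ T^{-1}(BT-\sigma^{k}T')=\sigma^{k}(U'+UQ')U^{-1}\;. $$
Denote this matrix by $\Delta$. The left-hand side shows that its entries lie in
$\cM[[\tau]]$, and the right-hand side that it is upper triangular.

Replace $T$ and $\Delta$ by their truncations modulo $\sigma^{kn+1}$. Shrink $D$
to a closed disc which avoids the poles of the finitely many remaining
coefficients, as well as the zeros of $\det T|_{\tau=0}$. Then $T$, $T^{-1}$ and
$\Delta$ are bounded on $D$ for small $\sigma$, and
\begin{equation} \label{triang}
T^{-1}LT=\sigma^{k}\frac{d}{dz}-\Delta+O(\sigma^{kn+1})\;,
\end{equation}
where the last term is multiplication by a holomorphic matrix.

Let $\lambda(z,\tau)$ be a diagonal entry of $\Delta$. We construct a right
inverse of $\sigma^{k}\frac{d}{dz}-\lambda$ with norm at most $C\sigma^{-k}$. If
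$\lambda=0$, we integrate from the centre of $D$. Otherwise
$\lambda=\tau^{l}(\lambda_{0}(z)+O(\tau))$, where $\lambda_{0}$ is not
identically zero. Shrink $D$ to a small disc around a point $z_{0}$ at which none
of these functions $\lambda_{0}$ vanishes. For all small $\tau$ we then have, on
$D$,
$$ \max|\lambda|\leq 2\min|\lambda|\;,\qquad |(z-z_{0})\lambda'/\lambda|<1\;. $$
The second inequality is a case of the classical convexity criterion
$\re(1+(z-z_{0})\lambda'/\lambda)>0$. So a primitive $\Lambda$ of $\lambda$ maps
$D$ injectively onto a convex set. Let $a\in D$ be a point where $\re\Lambda$ is
maximal. A solution of $\sigma^{k}u'-\lambda u=\phi$ is
$$ u(z)=\sigma^{-k}\int_{a}^{z}
   \exp\big(\sigma^{-k}(\Lambda(z)-\Lambda(\zeta))\big)\,\phi(\zeta)\,d\zeta\;. $$
Integrate along the path which $\Lambda$ maps to a straight segment. Its length
is at most twice the diameter of $D$, and the exponential has modulus at most $1$
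on it. Hence $\|u\|\leq C\sigma^{-k}\|\phi\|$.

Solving the $n$ scalar equations from the last to the first, we obtain a right
inverse of $\sigma^{k}\frac{d}{dz}-\Delta$ with norm at most $C\sigma^{-kn}$. The
error term in (\ref{triang}) is absorbed by a Neumann series, and conjugation by
$T$ gives $S$.
\eop

\subsection{From slow points to slow solutions}

\begin{theo} \label{slowsol}
Let $X$ be elementary, with finitely many balances and $\varrho(X)\neq 0$. There
is $\kappa>0$ such that, for every sufficiently large $c$, the equation
$y'=V_{c}(y)$ has a holomorphic solution on the disc
$$ |s|<\kappa\,c^{1/(2n+2)} $$
which satisfies $\frac{1}{2}\leq|y(s)|\leq 3$.
\end{theo}
\Proof
Write $c=\eps^{-2n-2}$, so that $R=\eps^{-2}$, and put
$$ m=2n+3\;,\qquad J=2mn+1\;. $$
The pairs $(\eps,a)$ with $\eps>0$ and $a\in A$, for which the inequalities of
Proposition \ref{slowpt} hold at $a$, form a semi-algebraic set. By that
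proposition, its closure meets $\{0\}\times A$. The curve selection lemma
\cite{BCR} gives a real analytic arc $(\eps(\sigma),a(\sigma))$ with $\eps(0)=0$,
which lies in this set for small $\sigma>0$. After a change of parameter we have
$\eps=\sigma^{q}$ for some integer $q\geq 1$.

Consider the Taylor polynomial of the solution through $a(\sigma)$,
$$ P(s)=\sum_{j=0}^{J}\frac{s^{j}}{j!}\,(V_{c}^{j}x)(a(\sigma))\;. $$
On the disc $|s|\leq R$ we have $|P|\leq 4$ and $|P'|\leq 3$, hence
$|P'-V_{c}(P)|\leq Cc$. This difference vanishes to order $J$ at $s=0$. By the
Schwarz lemma, it is at most $Cc\,\eps^{J}$ for $|s|\leq 1/\eps$. Now put
$$ p(z)=P(z/\eps)\;,\qquad W=c^{-1}V_{c}=X+\eps^{2n+2}E\;. $$
In the variable $z=\eps s$ the equation to be solved is $\eps^{m}y'=W(y)$. For
$|z|\leq 1$ we have
$$ |p-a(\sigma)|\leq C\eps\;,\qquad |e|\leq C\eps^{J}\;,
   \qquad\mbox{where}\quad e=\eps^{m}p'-W(p)\;. $$
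The coefficients of the polynomial $p$ are meromorphic in $\sigma$ and bounded
for $\sigma>0$, so they are holomorphic at $\sigma=0$. Thus Lemma \ref{inverse}
applies to $B=DW(p)$ and $k=mq$. It gives a disc $D$, independent of $\sigma$,
and a right inverse $S$ of $\eps^{m}\frac{d}{dz}-DW(p)$ on $\cB(D)$ with
$$ \|S\|\leq C\eps^{-mn}\;. $$
Note that this exponent depends neither on $J$ nor on the chosen arc.

The map $y=p+S\phi$ solves our equation if and only if
$$ \phi=-e+N(S\phi)\;,\qquad\mbox{where}\quad N(u)=W(p+u)-W(p)-DW(p)u\;. $$
On the unit ball of $\cB(D)$ we have
$\|N(u)-N(\tilde{u})\|\leq C(\|u\|+\|\tilde{u}\|)\|u-\tilde{u}\|$. So on the
ball $\|\phi\|\leq 2\|e\|$, the map $\phi\mapsto -e+N(S\phi)$ has Lipschitz
constant at most $C\eps^{J-2mn}=C\eps$. For small $\eps$ it is a contraction of
this ball into itself. Its fixed point gives a solution $y$ on $D$ with
$|y-a(\sigma)|\leq C\eps$. Finally, we return to the variable $s=z/\eps$ and
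translate the centre of the disc to the origin. The theorem follows, with
$\kappa$ the radius of $D$.
\eop

\section{Obstructions to semicompleteness}

\subsection{Balances of semicomplete vector fields}

For a semicomplete vector field the slow solutions are periodic. This turns their
polynomially large domain into an exponentially small velocity, which is more
than a polynomial vector field without nearby zeros allows.

\begin{theo} \label{main}
Every elementary semicomplete vector field $X$ on $\CC^{n}$ has a balance. If it
has only finitely many, then
$$ \sum_{v\ \mathrm{balance}}\Res_{v}(E+X)=-\frac{1}{w_{1}\cdots w_{n}}\;. $$
\end{theo}
\Proof
The first assertion follows from the second. So suppose that there are finitely
many balances and that $\varrho(X)\neq 0$. Consider
$$ \mu(c)=\min\{\,|V_{c}(x)|\;:\;\tfrac{1}{2}\leq|x|\leq 3\,\}\;. $$
This is a semi-algebraic function of $c$. It is positive for large $c$, because
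the zeros of $V_{c}$ tend to the origin. A semi-algebraic function of one
variable has at most polynomial growth \cite{BCR}. Applied to $1/\mu$, this gives
an integer $M$ such that
\begin{equation} \label{lower}
\mu(c)\geq c^{-M}
\end{equation}
for large $c$.

Let $y$ be the solution given by Theorem \ref{slowsol}, on the disc of radius
$2r=\kappa c^{1/(2n+2)}$. For large $c$ this disc contains the rectangle
$|\re s|\leq r$, $|\im s|\leq 2\pi$. By Lemma \ref{per}, the restriction of $y$
to the rectangle is a holomorphic function of $e^{s}$, so it has a Laurent
expansion $y(s)=\sum_{l}a_{l}e^{ls}$. Since $|y|\leq 3$, the Cauchy inequalities
give $|a_{l}|\leq 3e^{-|l|r}$. Therefore
$$ \mu(c)\leq|V_{c}(y(0))|=|y'(0)|\leq 6\sum_{l\geq 1}l\,e^{-lr}\leq Ce^{-r}\;. $$
As $r$ grows like a positive power of $c$, this contradicts (\ref{lower}).
\eop

\Rem
If the origin is the only zero of $X$, the formula is a case of the Euler--Jacobi
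relation, and it holds without semicompleteness. It is one of the relations
between Kowalevski exponents used in \cite{G1,G2}. In the presence of other zeros
neither hypothesis can be dropped, by Examples \ref{exhom} (ii) and (iii). For
the Darboux--Halphen system, the Jacobian matrix of $E+X$ at the balance is minus
the identity, and both sides equal $-1$.

\begin{cor}
The degree $d$ of an elementary semicomplete vector field divides one of the
weights. For the standard weights, such a vector field is quadratic.
\end{cor}
\Proof
A balance $v$ is a constant solution of $V_{1}$. By Lemma \ref{per}, it is fixed
by $h_{\lambda}$ for $\lambda=e^{2\pi i/d}$. So $d$ divides $w_{i}$ whenever
$v_{i}\neq 0$.
\eop

\begin{ex} \rm
The vector fields of Example \ref{exhom} (iii) are not semicomplete, and neither
is any germ which has one of them as its principal part.
\end{ex}

\subsection{Separatrices and the second jet}

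The passage from a balance of the principal part to a solution of the full
equation is an argument in the style of Briot and Bouquet. The zero need not be
isolated in the following theorem.

\begin{theo} \label{germ}
Let $X$ be a semicomplete vector field near $0\in\CC^{n}$ which is reduced by one
weighted blow-up. Then $\dot{x}=X(x)$ has a non-constant solution which is
holomorphic at $t=\infty$ and vanishes there. In particular, $X$ has a convergent
separatrix which is not contained in its zero set, and the second jet of $X$ at
the origin is not zero.
\end{theo}
\Proof
Choose coordinates and weights for which the principal part $X_{d}$ is
elementary. It is semicomplete by Subsection \ref{sec:hom}, so it has a balance
$v$ by Theorem \ref{main}. With $X^{\sigma}$ as in (\ref{resc}), the holomorphic
system
\begin{equation} \label{bb}
\sigma'=-\sigma\;,\qquad y'=E(y)+X^{\sigma}(y)
\end{equation}
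has a zero at $(0,v)$. The covector $d\sigma$ is an eigenvector, with eigenvalue
$-1$, of the transpose of the linear part there. Hence the local stable manifold
of the real flow is not contained in $\{\sigma=0\}$. This gives a solution
$(\sigma(s),y(s))$ with $\sigma\neq 0$ which tends to $(0,v)$ as $s\to+\infty$.
Close enough to a zero, the complex flow is defined for all times of modulus at
most $2\pi$. So the solution extends holomorphically to a half-strip
$\re s>s_{0}$, $|\im s|<2\pi$, and tends uniformly to $(0,v)$ as
$\re s\to+\infty$.

Put $x(s)=h_{\sigma(s)}\,y(s)$ and $t(s)=\sigma(s)^{-d}/d$. Then (\ref{bb}) gives
$x'=t'X(x)$. The function $t$ maps the half-strip onto the exterior of a disc.
Since $X$ is semicomplete, $x$ takes equal values at points where $t$ does. Thus
$x$ is a holomorphic function of $t$ for large $|t|$, and it solves
$\dot{x}=X(x)$. It tends to zero at infinity, and it is not identically zero
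because $v\neq 0$.

Write $x(t)=at^{-l}+\cdots$ with $a\neq 0$ and $l\geq 1$. Then $|X(x(t))|$ is
comparable to $|t|^{-l-1}$. If the second jet of $X$ were zero, we would have
$|X(x)|\leq C|x|^{3}$, hence $l+1\geq 3l$. This is impossible.
\eop

\begin{cor}
Let $X$ be a complete vector field on a complex manifold, for instance any vector
field on a compact one. Suppose that the second jet of $X$ vanishes at a point.
Then, for all coordinates centred at this point and all weights for which the
principal part has positive degree, the principal part has a zero other than the
origin with nilpotent linear part.
\end{cor}
\Proof
The germ of $X$ is semicomplete by Examples \ref{exsc} (i) and (ii), so Theorem
\ref{germ} shows that none of these principal parts is elementary.
\eop

\subsection{Polynomial vector fields}

The same method applies at infinity. It shows that the Laurent series which the
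Kowalevski--Painlev\'{e} test looks for must exist.

\begin{theo} \label{poly}
Let $X$ be a semicomplete polynomial vector field on $\CC^{n}$. Suppose that, for
some weights, its homogeneous part $X_{d}$ of top degree is elementary. Then
$\dot{x}=X(x)$ has a solution with a pole. In particular, $X$ is not complete.
\end{theo}
\Proof
The vector fields
$$ F^{\sigma}=\sigma^{d}\,h_{\sigma}\circ X\circ h_{\sigma}^{-1}
   =X_{d}+\sigma X_{d-1}+\cdots $$
converge to $X_{d}$ as $\sigma\to 0$. So $X_{d}$ is semicomplete, and it has a
balance $v$ by Theorem \ref{main}. Consider the system
$$ \sigma'=\sigma\;,\qquad y'=E(y)+F^{\sigma}(y)\;. $$
As in the proof of Theorem \ref{germ}, its unstable manifold at $(0,v)$ gives a
solution with $\sigma\neq 0$ on a half-strip $\re s<s_{0}$, $|\im s|<2\pi$, which
tends uniformly to $(0,v)$ as $\re s\to-\infty$. The functions
$x=h_{\sigma}^{-1}y$ and $t=\sigma^{d}/d$ satisfy $x'=t'X(x)$. By
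semicompleteness, $x$ is a holomorphic function of $t$ on a punctured disc around
$0$. It is unbounded because $v\neq 0$, and it is bounded by a power of $1/|t|$.
Hence it has a pole.
\eop

\begin{thebibliography}{99}
\small

\bibitem{BCR}
J. Bochnak, M. Coste, M.-F. Roy, {\em Real Algebraic Geometry.}
Springer-Verlag, Berlin, 1998.

\bibitem{CS}
C. Camacho, P. Sad, Invariant varieties through singularities of holomorphic
vector fields. {\em Ann. of Math. 115,} 1982, pp. 579--595.

\bibitem{CLN}
S. S. Chern, H. Levine, L. Nirenberg, Intrinsic norms on a complex manifold.
In {\em Global Analysis (Papers in Honor of K. Kodaira),} Univ. Tokyo Press,
1969, pp. 119--139.

\bibitem{CF}
M. Crainic, R. L. Fernandes, Integrability of Lie brackets.
{\em Ann. of Math. 157,} 2003, pp. 575--620.

\bibitem{D}
P. Dazord, Groupo\"{\i}de d'holonomie et g\'{e}om\'{e}trie globale.
{\em C. R. Acad. Sci. Paris 324,} 1997, pp. 77--80.

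\bibitem{GR}
\'{E}. Ghys, J. C. Rebelo, Singularit\'{e}s des flots holomorphes II.
{\em Ann. Inst. Fourier 47,} 1997, pp. 1117--1174.

\bibitem{GL}
X. G\'{o}mez-Mont, I. Luengo, Germs of holomorphic vector fields in $\CC^{3}$
without a separatrix. {\em Invent. Math. 109,} 1992, pp. 211--219.

\bibitem{GH}
P. Griffiths, J. Harris, {\em Principles of Algebraic Geometry.}
Wiley, New York, 1978.

\bibitem{G1}
A. Guillot, Un th\'{e}or\`{e}me de point fixe pour les endomorphismes de l'espace
projectif avec des applications aux feuilletages alg\'{e}briques.
{\em Bull. Braz. Math. Soc. 35,} 2004, pp. 345--362.

\bibitem{G2}
A. Guillot, Semicompleteness of homogeneous quadratic vector fields.
{\em Ann. Inst. Fourier 56,} 2006, pp. 1583--1615.

\bibitem{G3}
A. Guillot, Sur les \'{e}quations d'Halphen et les actions de
$\mathrm{SL}_{2}(\CC)$. {\em Publ. Math. IH\'{E}S 105,} 2007, pp. 221--294.

\bibitem{K}
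H.-O. Kreiss, Problems with different time scales for ordinary differential
equations. {\em SIAM J. Numer. Anal. 16,} 1979, pp. 980--998.

\bibitem{MM}
I. Moerdijk, J. Mr\v{c}un, On integrability of infinitesimal actions.
{\em Amer. J. Math. 124,} 2002, pp. 567--593.

\bibitem{Pa}
R. Palais, {\em A Global Formulation of the Lie Theory of Transformation Groups.}
Mem. Amer. Math. Soc. 22, 1957.

\bibitem{R}
J. C. Rebelo, Singularit\'{e}s des flots holomorphes.
{\em Ann. Inst. Fourier 46,} 1996, pp. 411--428.

\bibitem{RR1}
J. C. Rebelo, H. Reis, Uniformizing complex ODEs and applications.
{\em arXiv:}1111.2365.

\bibitem{RR}
J. C. Rebelo, H. Reis, 2-dimensional Lie algebras and separatrices for vector
fields on $(\CC^{3},0)$. {\em arXiv:}1410.3527.

\bibitem{RR2}
J. C. Rebelo, H. Reis, Global dynamics and perspectives on singularities of
holomorphic foliations. {\em arXiv:}2301.05534.

\bibitem{Re}
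H. Reis, Complex ODEs, singularity theory and dynamics.
{\em arXiv:}2312.01505.

\bibitem{T}
H. L. Turrittin, Asymptotic expansions of solutions of systems of ordinary linear
differential equations containing a parameter. In {\em Contributions to the
Theory of Nonlinear Oscillations II,} Ann. of Math. Studies 29, Princeton, 1952,
pp. 81--116.

\bibitem{W}
W. Wasow, {\em Linear Turning Point Theory.} Springer-Verlag, New York, 1985.

\end{thebibliography}

\end{document}
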